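# THE INVERSE PROBLEM FOR TRANSMISSION EIGENVALUES WITH AN INTEGRABLE SPHERICALLY-SYMMETRIC COEFFICIENT: SHARP CONDITIONS FOR UNIQUENESS

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study whether a spherically-symmetric wave speed $v$ in a ball of radius $b$ is determined by the transmission eigenvalues that have spherically-symmetric eigenfunctions. The coefficient $\rho=1/v^2$ is only assumed to be integrable, and $a$ denotes the travel time along a radius. Among the coefficients with $a<b$, the eigenvalues and their multiplicities determine $\rho$. Every coefficient with $a>b$ lies in an infinite-dimensional family with the same travel time and the same characteristic function. A part of the spectrum, together with $a$, determines $\rho$ if its density in the sense of Beurling and Malliavin exceeds $2a/\pi$, and never does so if that density is smaller. Infinitely differentiable examples show that the multiplicities cannot be omitted when $a<b$, and that the spectrum does not reveal whether $a<b$ or $a>b$.

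**Short title:** Sharp uniqueness for transmission eigenvalues

**Keywords:** transmission eigenvalues, inverse spectral problem, Krein string, Beurling–Malliavin theorem, isospectral deformation

## 1. INTRODUCTION

Scattering by an inhomogeneous medium occupying a bounded domain $\Omega$ leads [10] to the interior transmission problem
$$\Delta\Psi+\lambda\rho\,\Psi=0,\quad \Delta\Psi_0+\lambda\Psi_0=0\ \text{ in }\Omega,\qquad \Psi=\Psi_0,\quad \partial_{\mathbf n}\Psi=\partial_{\mathbf n}\Psi_0\ \text{ on }\partial\Omega. \tag{1.1}$$
Let $\Omega\subset\mathbf R^3$ be a ball of radius $b$, and let $\rho$ depend only on the distance $x$ from its center. For spherically-symmetric fields, the substitution $\Phi=x\Psi$ turns (1.1) into
$$\Phi''+\lambda\rho(x)\Phi=0,\qquad \Phi(0)=0,\qquad \frac{\sin(\sqrt\lambda\,b)}{\sqrt\lambda}\,\Phi'(b)=\cos(\sqrt\lambda\,b)\,\Phi(b). \tag{1.2}$$
The eigenvalues of (1.2) are the *special transmission eigenvalues* of [1]. We call them simply the eigenvalues of $\rho$.

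Throughout, a *coefficient* is a nonnegative function $\rho\in L^1(0,b)$, and coefficients that agree almost everywhere are identified. A coefficient is *regular* if it is positive and continuously differentiable on $[0,b]$ and $\rho''\in L^2(0,b)$. The travel time is
$$a:=\int_0^b\sqrt{\rho(x)}\,dx .$$
Let $\phi(x;\lambda)$ solve $\phi''+\lambda\rho\phi=0$ with $\phi(0)=0$ and $\phi'(0)=1$, and write $\lambda=k^2$. The eigenvalues are the zeros of
$$D(\lambda):=\frac{\sin kb}{k}\,\phi'(b;\lambda)-\cos(kb)\,\phi(b;\lambda), \tag{1.3}$$
and the multiplicity of an eigenvalue is its order as a zero of $D$. The order of $D$ as an entire function is at most $1/2$. Hence the eigenvalues with their multiplicities fix $D$ up to a real factor, denoted by $\gamma$ in [1].

McLaughlin and Polyakov [20] began the study of the inverse problem and obtained uniqueness from the real eigenvalues when $a\le b/3$. For regular coefficients, Aktosun, Gintides, and Papanicolaou [1] proved that the eigenvalues with multiplicities determine $\rho$ when $a<b$, and that they do so together with $\gamma$ when $a=b$. They left the case $a>b$ undecided. A reconstruction method appears in [2]. Buterin, Yang, and Yurko [9] showed that $\gamma$ is needed when $a=b$, and Buterin and Yang [8] showed that an almost real part of the spectrum may be discarded when $a<b$. For $a>b$, uniqueness is known once norming constants [21] or a part of $\rho$ [22,23] are added to the data. Minimality of data, solvability, and completeness criteria for the Schrödinger form of the problem are studied in [4,5,7].

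Recent work has lowered the smoothness. Liu, Lyu, Wei, and Yang [17] extended the theorems of [1] to positive, piecewise $W_2^1$ coefficients with one jump. Bu, Deng, Jiang, and Zhang [6] treated piecewise $C^2$ coefficients with small jumps under further a priori information. They also gave a pair of step functions with $a>b$ as a counterexample to uniqueness.

Our main results need no smoothness and no pointwise bounds on $\rho$. Theorem 3.1 gives uniqueness among all coefficients with $a<b$. Theorem 3.4 shows that no coefficient with $a>b$ is determined, even when $\gamma$ and $a$ are given. Theorem 3.6 finds, for every coefficient, the critical density of a part of the spectrum that determines it. For regular coefficients the question of uniqueness is thereby answered for all values of $a$ (Corollary 3.5).

We also show that two hypotheses in the case $a<b$ cannot be removed, even for $C^\infty$ coefficients. First, $a<b$ has to be assumed for both coefficients being compared (Theorem 4.2). It is stated in [1], at equation (1.8) there, that the eigenvalues determine $a$. The asymptotics used there determine only $|a-b|$, and our example shows that the ambiguity does occur. Thus [1, Theorem 3.2] must be read as uniqueness within the class $a<b$. Second, the multiplicities are needed (Theorem 4.3).

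Three borderline questions are not settled here. When $a=b$ we extend the theorem of [1] to coefficients of bounded variation, but not to all integrable ones. Theorem 3.6 says nothing at the critical density itself, where [5,8,20] have results under smoothness assumptions. Finally, multiplicities are superfluous for $a<b/3$ and in general necessary for $b/2\le a<b$, and we do not locate the transition.

The Liouville transformation is not available in our setting. We use instead Krein's theory of strings, the Beurling–Malliavin multiplier theorem, and a form of the Gel'fand–Levitan construction [12] that does not differentiate $\rho$. The use of completeness and Beurling–Malliavin theory for partial spectral data goes back to [13,18].

Section 2 collects the tools and proves the deformation theorem on which most of the nonuniqueness results rest. Section 3 treats the cases $a<b$, $a=b$, and $a>b$, and then parts of the spectrum. Section 4 contains the examples.

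## 2. PRELIMINARIES

We write $\mathbf C^+$ for the open upper half-plane and $f^*(k):=\overline{f(\bar k)}$. An entire function is *real* if $f^*=f$, and "type" means exponential type in $k$. The Cartwright class $\mathcal C$ is the algebra of entire functions of finite type with $\int_{\mathbf R}(1+t^2)^{-1}\log^+|f(t)|\,dt<\infty$.

The next two theorems are classical. See [15,16] for parts (i)–(iii) of the first, [3,15] for its part (iv), and [11,14] for the second.

**Theorem 2.1** *Let $f\in\mathcal C$ be nontrivial and of type $\tau$, and put $\tau_\pm:=\limsup_{y\to+\infty}y^{-1}\log|f(\pm iy)|$.*

(i) *We have $\tau=\max\{\tau_+,\tau_-\}$. An entire quotient of two members of $\mathcal C$ belongs to $\mathcal C$.*

(ii) *In $\mathbf C^+$, the function $\log|f(k)|-\tau_+\operatorname{Im}k$ is at most the Poisson integral of $\log|f|$. Equality holds if $f$ has no zeros in $\mathbf C^+$.*

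(iii) *The number of zeros of $f$ in $|k|\le r$ is at most $2\tau r/\pi+o(r)$.*

(iv) *(Beurling–Malliavin) There are nontrivial entire functions $m$ of arbitrarily small type such that $m$ and $mf$ are bounded on $\mathbf R$.*

Replacing $m(k)$ by $m(k)m^*(k)m(-k)m^*(-k)$, we may take $m$ real and even in (iv).

**Theorem 2.2** (Krein) *Let $\rho$ be a coefficient, and let $\psi$ solve $\psi''+\lambda\rho\psi=0$ with $\psi(0)=1$ and $\psi'(0)=0$.*

(i) *As functions of $k$, the values of $\phi,\phi',\psi,\psi'$ at $x=b$ belong to $\mathcal C$ and have type at most $a$. The type of $\phi'(b;k^2)$ equals $a$.*

(ii) *The function $\phi(b;\lambda)/\phi'(b;\lambda)$ determines $\rho$.*

Part (ii) is Krein's uniqueness theorem for the string of length $b$ and density $\rho(b-x)$. It shows in particular that $D\equiv0$ only for $\rho\equiv1$.

Define
$$A(k):=\phi'(b;k^2),\qquad B(k):=k\,\phi(b;k^2),\qquad E:=A-iB .$$
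We call $E$ the *structure function* of $\rho$. By Theorem 2.2 it determines $\rho$. It satisfies $E^*(k)=E(-k)$ and
$$E(0)=1,\qquad E'(0)=-ib,\qquad kD(k^2)=\operatorname{Im}\big[e^{ikb}E(k)\big]\quad(k\in\mathbf R). \tag{2.1}$$

**Proposition 2.3** *In $\overline{\mathbf C^+}$ the function $E$ has no zeros, and $|E^*|,|A|,|B|\le|E|$. If $n\in\{1,2\}$, $f\in\mathcal C$ has type at most $na$, and $|f|\le|E|^n$ on $\mathbf R$, then $|f|\le|E|^n$ in $\overline{\mathbf C^+}$.*

PROOF: Integration by parts gives
$$|E|^2-|E^*|^2=4\operatorname{Im}[B\bar A]=4\operatorname{Im}k\int_0^b\big(|\phi'|^2+|k|^2\rho|\phi|^2\big)\,dx .$$
Since $A$ and $B$ are real and have no common zero, the first assertion follows. For $y>0$ we have $E(iy)=\phi'(b;-y^2)+y\phi(b;-y^2)\ge A(iy)>0$, so $\tau_+=a$ for $E$. The second assertion follows by applying Theorem 2.1(ii) to $f$ and to $E^n$. ∎

For a rough coefficient, $|E|$ need not be bounded below on $\mathbf R$. The next proposition takes the place of such a bound.

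**Proposition 2.4** *There are nontrivial real even entire functions $M$ of arbitrarily small type, bounded on $\mathbf R$, such that $M/E$ and $(M/E)'$ are $O(|k|^{-n})$ on $\mathbf R$ for every $n$.*

PROOF: Since $\psi'(b;0)=0$, the function $N(k):=\psi(b;k^2)+i\psi'(b;k^2)/k$ is entire, and it belongs to $\mathcal C$. The identity $\psi\phi'-\psi'\phi=1$ and the Cauchy–Schwarz inequality give $1\le|E||N|$ on $\mathbf R$.

By Theorem 2.1(iv) there is a nontrivial real even $m$ of arbitrarily small type with $m$, $mE$, and $mN$ bounded on $\mathbf R$. Then $m/E$ is bounded there. By Bernstein's inequality so are $m'$ and $(mE)'$, and hence so is
$$\Big(\frac{m^3}{E}\Big)'=4mm'\,\frac mE-\Big(\frac mE\Big)^2(mE)'.$$
Take $M=m^3s$, where $s$ is the Fourier transform of a nontrivial real even $C^\infty$ function with small support. ∎

Put
$$d\sigma(k):=\frac{k^2\,dk}{\pi|E(k)|^2},\qquad k\in\mathbf R .$$
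Let $H_n$ be the real Hilbert space of even functions with $\|g\|_n^2:=\int g^2(1+k^2)^{-2n}d\sigma<\infty$. Multiplication by $k^2$, denoted by $L$, maps $H_n$ boundedly into $H_{n+1}$. We write $\phi(x)$ for the function $k\mapsto\phi(x;k^2)$.

**Proposition 2.5** *The norms $\|\phi(x)\|_1$ are bounded for $x\in[0,b]$. The $H_2$-valued functions $\phi(x)$ and $\phi'(x)$ are absolutely continuous, and $\phi''=-\rho L\phi$.*

PROOF: Let $f$ solve $f''+k^2\rho f=0$ with $f(b)=1$ and $f'(b)=ik$. Then $f\phi'-f'\phi=E$, so $f(0)=E$. Fix $x\in(0,b)$ and let
$$Y(s):=\phi(\min\{s,x\})\,f(\max\{s,x\})/E .$$
Its derivative jumps by $-1$ at $s=x$, and integration by parts yields
$$\operatorname{Im}Y(x)=\operatorname{Im}\lambda\int_0^b\rho|Y|^2ds+\operatorname{Re}k\,|Y(b)|^2 .$$
Taking $k$ in the first quadrant, we see that $\operatorname{Im}Y(x)$ is a nonnegative harmonic function of $\lambda\in\mathbf C^+$.

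For $k>0$, the solution $\operatorname{Im}[f\bar E]$ has initial values $0$ and $k$, so it equals $k\phi$. The boundary value of $\operatorname{Im}Y(x)$ at $\lambda=k^2>0$ is therefore $k\phi(x)^2/|E|^2$. The Poisson inequality at $\lambda=i$ gives
$$\int_{\mathbf R}\frac{\phi(x;k^2)^2}{1+k^4}\,d\sigma\le\operatorname{Im}Y(x)\big|_{\lambda=i}.$$
The right side is bounded in $x$, and Fatou's lemma covers the endpoints.

The identity $\phi(b)=b-\int_0^b(b-s)\rho(s)L\phi(s)\,ds$ now shows that $1\in H_2$. The remaining claims follow from $\phi'(x)=1-\int_0^x\rho(s)L\phi(s)\,ds$. ∎

For an entire function $G$ with $G^*(k)=G(-k)$, put
$$\|G\|:=\sup_{k\in\overline{\mathbf C^+}}\,(1+|k|)^8\,\frac{|G(k)|+|G^*(k)|}{|E(k)|}. \tag{2.2}$$

**Theorem 2.6** *For each coefficient $\rho$ there is $\varepsilon>0$ with the following property. If $\|G\|<\varepsilon$, then $(E+G)/(1+G(0))$ is the structure function of a coefficient $\rho_G$ on an interval $[0,b_G]$. This coefficient has the form*
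$$\rho_G(\xi(x))=u(x)^4\rho(x),\qquad \xi(x)=\int_0^x\frac{ds}{u(s)^2},\qquad b_G=\xi(b), \tag{2.3}$$
*where $u$ is absolutely continuous and $\max|u-1|=O(\|G\|)$. In particular, $\rho_G$ has travel time $a$. If $\rho$ is regular, so is $\rho_G$. If $\rho\in C^\infty[0,b]$ and $G/E=O(|k|^{-n})$ on $\mathbf R$ for all $n$, then $\rho_G\in C^\infty[0,b_G]$.*

PROOF: *Step 1: a differential system.* Let $\tilde E:=E+G$, and write $\tilde E=\tilde A-i\tilde B$ with $\tilde A$ real and even and $\tilde B$ real and odd. Let $\tilde\sigma$ be defined as $\sigma$ is, with $\tilde E$ in place of $E$. Then $d\tilde\sigma-d\sigma=w\,d\sigma$, where $|w|\le C\|G\|(1+k^2)^{-4}$ if $\varepsilon\le 1/2$. The symmetric form
$$\langle g,h\rangle:=\int gh\,w\,d\sigma$$
therefore has norm $O(\|G\|)$ on $H_2$. Define
$$T(x)g:=\int_0^x\phi(s)\,\langle\phi(s),g\rangle\,\rho(s)\,ds .$$
By Proposition 2.5, $T(x)$ maps $H_2$ into $H_1$ with norm $O(\|G\|)$. It is absolutely continuous in $x$ and symmetric with respect to the form. For small $\varepsilon$ we can thus define, by a Neumann series,
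$$\chi:=(I+T)^{-1}\phi,\qquad \eta:=(I+T)^{-1}\phi',\qquad \alpha:=\langle\phi,\chi\rangle,\qquad \beta:=\langle\phi',\chi\rangle=\langle\phi,\eta\rangle .$$
Here $\chi=\phi-T\chi\in H_1$. The real functions $\alpha(x)$ and $\beta(x)$ are continuous and $O(\|G\|)$.

The function $T(x)g$ extends to an entire function, namely $(T(x)g)(z)=\int P_x(z,k)g(k)\,w\,d\sigma(k)$, where
$$P_x(z,k):=\int_0^x\phi(s;z^2)\phi(s;k^2)\rho\,ds=\frac{\phi(x;z^2)\phi'(x;k^2)-\phi'(x;z^2)\phi(x;k^2)}{z^2-k^2}. \tag{2.4}$$
From (2.4) we get $LT\chi-TL\chi=\beta\phi-\alpha\phi'$, and hence
$$(I+T)^{-1}L\phi=L\chi+\beta\chi-\alpha\eta .$$
Differentiating $(I+T)\chi=\phi$ and $(I+T)\eta=\phi'$, and using this identity, we obtain
$$\chi'=\eta-\rho\alpha\chi,\qquad \eta'=-\rho(\lambda+2\beta)\chi+\rho\alpha\eta,\qquad \chi(0)=0,\quad\eta(0)=1. \tag{2.5}$$
The functions $\chi=\phi-T\chi$ and $\eta=\phi'-T\eta$ are jointly continuous in $(x,k)$ and entire in $k$. Thus the integrated form of (2.5), obtained in $H_2$, holds for every $k\in\mathbf C$.

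*Step 2: the values at $x=b$.* We claim that
$$\chi(b)=\tilde B/k,\qquad\eta(b)=\tilde A . \tag{2.6}$$
Let $(X,\tilde X)$ be either $(B/k,\tilde B/k)$ or $(A,\tilde A)$, and put $g:=\tilde X-X$. By (2.2), $kg/E=O(|k|^{-7})$ in $\overline{\mathbf C^+}$. In particular $\tilde X\in H_2$, and it suffices to prove that $T(b)\tilde X=-g$.

Fix $z\in\mathbf C^+$ and put $P(k):=P_b(z,k)$. This is an even entire function, and $P/E=O(|k|^{-2})$ in $\overline{\mathbf C^+}$ by Proposition 2.3. We have
$$(T(b)\tilde X)(z)=\int P\,(\tilde X\,d\tilde\sigma-X\,d\sigma)-\int Pg\,d\sigma . \tag{2.7}$$
On $\mathbf R$ we have $1/E=(A+iB)/|E|^2$. For even $p$, and over any interval symmetric about $0$, it follows that
$$\int pA\,d\sigma=\frac1\pi\int\frac{k^2p}{E}\,dk,\qquad \int p\,\frac Bk\,d\sigma=\frac1{\pi i}\int\frac{kp}{E}\,dk . \tag{2.8}$$
The same formulas hold with tildes.

The first integral in (2.7) is therefore a constant multiple of $\int k^j(P/E)(G/\tilde E)\,dk$, with $j=1$ or $j=2$. This integrand is analytic and $O(|k|^{-8})$ in $\overline{\mathbf C^+}$, so the integral vanishes. For the second integral, (2.4), (2.8), and the residue at $k=z$ give
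$$\int Pg\,d\sigma=\frac1\pi\int\frac{kg(k)}{E(k)}\;\frac{kB(z)/z+iA(z)}{z^2-k^2}\,dk=g(z)\,\frac{A(z)-iB(z)}{E(z)}=g(z).$$
This proves (2.6).

*Step 3: the new coefficient.* Let $(u,\hat u)$ solve the differential system in (2.5) with $\lambda=0$, $u(b)=1$, and $\hat u(b)=0$. Gronwall's inequality gives $u=1+O(\|G\|)$, so $u>0$ for small $\varepsilon$. With $Z:=u\eta-\hat u\chi$, the system yields
$$(\chi/u)'=Z/u^2,\qquad Z'=-\lambda\rho u\chi .$$
Define $\xi$ and $\rho_G$ by (2.3). Then $\rho_G$ is integrable, and $\sqrt{\rho_G}\,d\xi=\sqrt\rho\,dx$.

As a function of $\xi$, the quotient $\chi/u$ has derivative $Z$ and solves $\Phi''+\lambda\rho_G\Phi=0$. Its Cauchy data are $(0,u(0))$ at $\xi=0$, and by (2.6) they are $(\tilde B/k,\tilde A)$ at $\xi=b_G$. The structure function of $\rho_G$ is thus $\tilde E/u(0)$. Setting $k=0$ shows that $u(0)=1+G(0)$.

*Step 4: smoothness.* If $\rho$ is regular, then $\phi$, $\phi'$, and $T$ are $C^1$ in $x$ with respect to $H_2$. Hence $\alpha,\beta\in C^1$ and $u\in C^2$, and (2.3) shows that $\rho_G$ is regular.

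Under the $C^\infty$ hypotheses the form is bounded on every $H_N$. For $N\ge2$, $T(x)$ then maps $H_N$ boundedly into $H_2$, so $I+T$ is invertible on $H_N$ with inverse $I-(I+T)^{-1}T$. For each $n$, the equation $\phi''=-\rho L\phi$ shows that $\phi$ and $\phi'$ are $C^n$ with values in $H_N$ when $N$ is large. Therefore $\alpha$, $\beta$, $u$, and $\rho_G$ are $C^\infty$. ∎

The map $G\mapsto\rho_G$ is injective. Indeed, $\rho_G$ determines $(1+G/E)/(1+G(0))$, and $G/E\to0$ at infinity in $\overline{\mathbf C^+}$.

We say that $\rho$ has an *infinite-dimensional family of deformations* with a given property if there is an infinite-dimensional real vector space of functions $G$ with $\|G\|<\infty$ such that, for all its members with $\|G\|<\varepsilon$, we have $b_G=b$ and $\rho_G$ has that property. These deformations are pairwise distinct, have travel time $a$, and are regular if $\rho$ is. By (2.3) they tend to $\rho$ in $L^1$ as $\|G\|\to0$, and uniformly if $\rho$ is continuous.

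## 3. THE INVERSE PROBLEM

A subscript $j$ marks the quantities belonging to a coefficient $\rho_j$ on $[0,b]$. Two coefficients have the same eigenvalues with the same multiplicities exactly when $D_2=tD_1$ for a real $t\ne0$. By (1.3) this means that
$$(A_2-tA_1)\sin kb=(B_2-tB_1)\cos kb . \tag{3.1}$$
The first two theorems follow the interpolation argument of [1], without its asymptotic formulas.

**Theorem 3.1** *Let $\rho_1$ and $\rho_2$ be coefficients with $a_1<b$ and $a_2<b$. If they have the same eigenvalues with the same multiplicities, then $\rho_1=\rho_2$.*

PROOF: The function $A_2-tA_1$ belongs to $\mathcal C$ and has type less than $b$. By (3.1) it vanishes at all zeros of $\cos kb$, so it vanishes identically by Theorem 2.1(iii). Then $B_2=tB_1$ as well, and Theorem 2.2(ii) applies. ∎

**Theorem 3.2** *Let $\rho_1$ and $\rho_2$ have bounded variation and positive lower bounds, and let $a_1,a_2\le b$. If $D_2=tD_1$, then*
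$$E_2=tE_1+(1-t)e^{-ikb}. \tag{3.2}$$
*In particular, $D_1=D_2$ implies $\rho_1=\rho_2$.*

PROOF: First let $n=\sqrt\rho$ be smooth and positive, and let $\lambda=-y^2$ with $y>0$. Then $\phi,\phi'\ge0$, and $Z:=\phi'+yn\phi$ satisfies $Z(0)=1$ and $Z'\le(yn+|n'|/n)Z$. Hence
$$0<A(iy)\le\exp\big(ay+\operatorname{Var}\log n\big).$$
By mollification this bound holds for $\rho_1$ and $\rho_2$.

By (3.1), the even function $\zeta:=(A_2-tA_1)/\cos kb$ is entire. It belongs to $\mathcal C$ and is bounded on the imaginary axis, so it has type zero by Theorem 2.1(i). A function of type zero that is bounded on a line is constant. Thus $\zeta\equiv\zeta(0)=1-t$, and (3.1) gives (3.2). ∎

The next theorem is due to Buterin, Yang, and Yurko [9] for the Schrödinger form of the problem, which corresponds to $\rho(b)=1$ and $\rho'(b)=0$. We give the two-spectra argument for arbitrary boundary values, as Corollary 3.5 requires them.

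**Theorem 3.3** *Let $\rho\not\equiv1$ be regular with $a=b$. For every real $t$ near $1$ there is a regular coefficient $\rho_t$ with travel time $b$ and characteristic function $tD$. These coefficients are pairwise distinct.*

PROOF: The Liouville transformation and the transformation operator [19] give
$$kA=p\,k\cos kb+p_1\sin kb+f_1,\qquad kB=q\,k\sin kb+q_1\cos kb+f_2 . \tag{3.3}$$
Here $p,q>0$, the constants $p_1,q_1$ are real, and $f_1,f_2$ have type at most $b$ and are square integrable on $\mathbf R$. Hence $\inf_{\mathbf R}|E|>0$, and Proposition 2.3 gives $|e^{-ikb}|\le C|E|$ in $\overline{\mathbf C^+}$.

For $t$ near $1$, the function $E_t=A_t-iB_t:=tE+(1-t)e^{-ikb}$ is thus comparable in modulus to $E$ in $\overline{\mathbf C^+}$. By Theorem 2.1(ii), $|E_t^*|\le|E_t|$ there. The nonconstant function $B_t/A_t$ therefore maps $\mathbf C^+$ into itself, and the zeros of $A_t$ and $B_t$ are real, simple, and interlacing. Let $\nu_1<\mu_1<\nu_2<\cdots$ be the squares of the positive zeros, with $\nu_n$ belonging to $A_t$ and $\mu_n$ to $B_t$.

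The pair $A_t,B_t$ again has the form (3.3). As a function of $\lambda$, $kA_t/B_t$ takes real values only on the real axis. It decreases from $+\infty$ to $-\infty$ on each of $(-\infty,\mu_1),(\mu_1,\mu_2),\dots$. For real $\kappa$, the $\lambda$-zeros $\nu_n(\kappa)$ of $A_t-\kappa B_t/k$ thus satisfy $\nu_n(\kappa)<\mu_n<\nu_{n+1}(\kappa)$. By (3.3) and [19, Section 3.4],
$$\mu_n=\frac{n^2\pi^2}{b^2}+c+\epsilon_n,\qquad \nu_n(\kappa)=\frac{(n-\frac12)^2\pi^2}{b^2}+c(\kappa)+\epsilon_n',$$
where $(\epsilon_n),(\epsilon_n')\in\ell^2$ and $c(\kappa)$ is a nonconstant affine function. Choose $\kappa$ with $c(\kappa)=c$.

By the Marchenko–Ostrovskii theorem [19, Section 3.4], any two real sequences that interlace in this way and have these asymptotics are the Dirichlet and Dirichlet–Neumann spectra of $-S''+VS=\lambda S$ for a real $V\in L^2(0,b)$. Let $S(0)=0$ and $S'(0)=1$. Then $S(b)$ is a constant multiple of $B_t/k$, and $S'(b)+hS(b)$ is a constant multiple of $A_t$ for a suitable real $h$.

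Since $\nu_1>0$, a nontrivial real solution of $u''=Vu$ with $u'(b)+hu(b)=0$ has no zero on $[0,b]$. Normalize it by $\int_0^bu^{-2}=b$, and put $\rho_t(\xi(y)):=u(y)^4$ with $\xi(y):=\int_0^yu^{-2}$. This is a regular coefficient on $[0,b]$ with travel time $b$.

The quotient $S/u$ solves the equation for $\rho_t$, and its $\xi$-derivative is $uS'-u'S$. The functions $A$ and $B$ of $\rho_t$ are therefore constant multiples of $A_t$ and $B_t$. Both constants equal $1$, because $A_t(0)=1$ and $B_t'(0)=b$. By (2.1) the characteristic function is $tD$. The $\rho_t$ are distinct because $D\not\equiv0$. ∎

We turn to $a>b$. It was observed in [1] that $D$ does not change when $\zeta\cos kb$ and $\zeta\sin kb$ are added to $A$ and $B$. The difficulty is to choose $\zeta$ so that the new pair comes from a coefficient.

**Theorem 3.4** *Every coefficient with $a>b$ has an infinite-dimensional family of deformations with the same function $D$. They share with $\rho$ the eigenvalues, the multiplicities, the constant $\gamma$, and the travel time. If $\rho\in C^\infty[0,b]$, they belong to $C^\infty[0,b]$.*

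PROOF: Take $M$ from Proposition 2.4 with type at most $a-b$. For a real polynomial $p$ put
$$G(k):=k^2p(k^2)M(k)\,e^{-ikb}.$$
Then $G^*(k)=G(-k)$, and both $G$ and $G^*$ belong to $\mathcal C$ and have type at most $a$. On $\mathbf R$ we have $|G|=|G^*|\le C_n(1+|k|)^{-n}|E|$ for every $n$. Proposition 2.3, applied to $(k+i)^8G$ and $(k+i)^8G^*$, gives $\|G\|<\infty$.

If $\|G\|<\varepsilon$, Theorem 2.6 provides $\rho_G$, with the stated smoothness. Since $G(0)=G'(0)=0$, its structure function is $E+G$, and $b_G=b$ by (2.1). Since $e^{ikb}G$ is real on $\mathbf R$, (2.1) also shows that $D$ is unchanged. ∎

For example, every constant $\rho>1$ is a uniform limit of other $C^\infty$ coefficients with the same $D$. The restriction $\rho>1$ therefore does not restore uniqueness. Theorems 3.1–3.4, together with the fact that $D\equiv0$ only for $\rho\equiv1$, give the following.

**Corollary 3.5** *Within the class of regular coefficients with a given travel time $a$:*

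(i) *$\rho$ is determined by its eigenvalues and their multiplicities if and only if $a<b$ or $\rho\equiv1$;*

(ii) *$\rho$ is determined by $D$ if and only if $a\le b$.*

We now ask how much of the spectrum is needed. Let $\Lambda$ be a sequence of complex numbers with no finite accumulation point. A function *vanishes on* $\Lambda$ if its order of vanishing at each point is at least the number of times that the point is listed. We call $\Lambda$ a *subspectrum* of $\rho$ if $D$ vanishes on it. Define
$$\tau(\Lambda):=\inf\big\{\text{type of }g(k^2):\ g\not\equiv0\text{ entire and vanishing on }\Lambda,\ \ g(k^2)\in\mathcal C\big\}.$$
The number $\tau(\Lambda)/\pi$ is what we mean by the Beurling–Malliavin density of the points $\pm\sqrt\lambda$, $\lambda\in\Lambda$. If $n_\Lambda(r)$ counts the members of $\Lambda$ with $|\lambda|\le r^2$, Theorem 2.1(iii) gives
$$\tau(\Lambda)\ge\pi\limsup_{r\to\infty}\frac{n_\Lambda(r)}r. \tag{3.4}$$

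**Theorem 3.6** (i) *If $\Lambda$ is a subspectrum of two coefficients $\rho_1$ and $\rho_2$, and $\tau(\Lambda)>a_1+a_2$, then $\rho_1=\rho_2$.*

(ii) *Let $\Lambda$ be a subspectrum of a coefficient $\rho$, invariant under complex conjugation, with $\tau(\Lambda)<2a$. Then $\rho$ has an infinite-dimensional family of deformations of which $\Lambda$ is a subspectrum.*

The invariance in (ii) is no loss of information, since $D$ is real and a nonreal eigenvalue always comes with its conjugate.

PROOF: For two coefficients put $W(\lambda):=\phi_1\phi_2'-\phi_2\phi_1'$, with all solutions evaluated at $x=b$. From (1.3),
$$\frac{\sin kb}{k}\,W=\phi_1D_2-\phi_2D_1,\qquad \cos(kb)\,W=\phi_1'D_2-\phi_2'D_1 . \tag{3.5}$$
The functions $k^{-1}\sin kb$ and $\cos kb$ have no common zero, and neither do $\phi_1$ and $\phi_1'$. Hence a subspectrum of $\rho_1$ is a subspectrum of $\rho_2$ if and only if $W$ vanishes on it.

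In (i), $W(k^2)$ belongs to $\mathcal C$ and has type at most $a_1+a_2<\tau(\Lambda)$. Thus $W\equiv0$, and Theorem 2.2(ii) gives $\rho_1=\rho_2$.

For (ii) we prescribe $W$. Choose $g$ as in the definition of $\tau(\Lambda)$, with $g(k^2)$ of type less than $2a$. Passing to $g+g^*$ or $i(g-g^*)$, we may assume that $g$ is real. By Theorem 2.1(iv) we may also assume that $g(k^2)$ is bounded on $\mathbf R$, and then so is its derivative. Take $M$ from Proposition 2.4 with type so small that, for real polynomials $p$, the real odd function
$$\Pi(k):=k^3p(k^2)\,g(k^2)\,M(k)^2$$
has type less than $2a$. On $\mathbf R$, the function $\omega:=\Pi/(EE^*)$ and its derivative decay faster than any power of $k$. We require
$$\int_{\mathbf R}t^j\omega(t)\,dt=0,\qquad 0\le j\le7 . \tag{3.6}$$
These conditions leave an infinite-dimensional space of polynomials $p$.

For $k\in\mathbf C^+$ define
$$J(k):=\frac1\pi\int_{\mathbf R}\frac{\omega(t)}{t-k}\,dt,\qquad G:=EJ .$$
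By (3.6), $(k+i)^8J(k)$ is the same Cauchy integral with density $(t+i)^8\omega(t)$. That density and its derivative are square integrable, so its Fourier transform is integrable. Hence $(k+i)^8J$ is bounded in $\mathbf C^+$ and continuous up to $\mathbf R$, where $\operatorname{Im}J=\omega$.

It follows that $G$ continues to the lower half-plane as $EJ^*+2i\Pi/E^*$. Since $E^*$ has no zeros in the closed lower half-plane, $G$ is entire. Since $\omega$ is real and odd, $G^*(k)=G(-k)$. In $\overline{\mathbf C^+}$ we have
$$\frac GE=J,\qquad \frac{G^*}{E}=\frac{E^*}{E}\,J-\frac{2i\Pi}{E^2}.$$
By Proposition 2.3, $|E^*/E|\le1$ and $(k+i)^8\Pi/E^2$ is bounded there. Thus $\|G\|<\infty$. The map $p\mapsto G$ is linear and injective.

Let $\|G\|<\varepsilon$, and let $A_G-iB_G$ be the structure function of $\rho_G$. On $\mathbf R$,
$$BA_G-AB_G=\frac{\operatorname{Im}[\bar E(E+G)]}{1+G(0)}=\frac{\Pi}{1+G(0)} .$$
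The derivative of the left side at $k=0$ is $b-b_G$, and $\Pi=O(k^3)$. Hence $b_G=b$. The left side is then $kW(k^2)$ for the pair $\rho,\rho_G$, so $W$ vanishes on $\Lambda$. By (3.5), $\Lambda$ is a subspectrum of $\rho_G$. ∎

As a consequence we obtain, for $a<b/3$, a version of the theorem of [20] for integrable coefficients.

**Corollary 3.7** *If $2a_1+a_2<b$ and every positive eigenvalue of $\rho_1$ is an eigenvalue of $\rho_2$, then $\rho_1=\rho_2$. Multiplicities are not needed.*

PROOF: On $\mathbf R$ write $E_1=|E_1|e^{-i\theta}$, with $\theta$ continuous and $\theta(0)=0$. Counting the zeros of the even function $A_1=|E_1|\cos\theta$ by Theorem 2.1(iii), we find $|\theta(r)|\le a_1r+o(r)$. Therefore $kD_1(k^2)=|E_1|\sin(kb-\theta)$ has at least $(b-a_1)r/\pi-o(r)$ distinct zeros in $(0,r)$. By (3.4), the distinct positive eigenvalues form a sequence with $\tau(\Lambda)\ge b-a_1>a_1+a_2$. Now apply Theorem 3.6(i). ∎

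## 4. THE NECESSITY OF THE HYPOTHESES WHEN $a<b$

In this section $\hat h(k):=\int h(s)e^{iks}\,ds$. We first specialize Theorem 2.6 to a constant background.

**Proposition 4.1** *There is $\varepsilon_0>0$, depending only on $b$, with the following property. Let $|\delta|\le b/2$, and let $h\in C_c^\infty(0,b)$ be real with $\|h\|_{C^8}<\varepsilon_0$. Suppose that*
$$F(k):=e^{i\delta k}\big(1+\hat h(k)\big)$$
*satisfies $F'(0)=0$. Then there is a positive $\rho\in C^\infty[0,b]$ with travel time $b-\delta$ such that $kD(k^2)=\operatorname{Im}F(k)/F(0)$ for $k\in\mathbf R$.*

PROOF: The coefficient $1$ on $[0,c]$, with $c:=b-\delta$, has structure function $E=e^{-ikc}$. Put $G:=E\hat h$. Then
$$\frac GE=\int h(s)e^{iks}\,ds,\qquad \frac{G^*}E=\int h(s)e^{ik(2c-s)}\,ds .$$
Since $2c\ge b$, integration by parts gives $\|G\|\le C\|h\|_{C^8}$. By scaling, the number $\varepsilon$ in Theorem 2.6 can be chosen uniformly for $c\in[b/2,3b/2]$. That theorem gives a positive $C^\infty$ coefficient with travel time $c$ and structure function $e^{-ikb}F/F(0)$. By (2.1) and $F'(0)=0$, its interval has length $b$ and its characteristic function is as stated. ∎

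**Theorem 4.2** *For every sufficiently small $\delta>0$ there are positive $\rho_\pm\in C^\infty[0,b]$, with travel times $b\mp\delta$, that have the same eigenvalues with the same multiplicities.*

PROOF: Fix a real $h_0\in C_c^\infty(b/3,2b/3)$ with $\int s\,h_0(s)\,ds=1$, and put
$$F_\pm(k):=e^{\pm i\delta k}\mp\delta\,\hat h_0(k).$$
Then $F_\pm'(0)=0$, and $F_\pm=e^{\pm i\delta k}(1+\hat h_\pm)$ with $h_\pm(s):=\mp\delta\,h_0(s\pm\delta)$. For small $\delta$, Proposition 4.1 applies to both functions. On $\mathbf R$ we have $\operatorname{Im}F_-=-\operatorname{Im}F_+$, so the two characteristic functions differ by a nonzero constant factor. ∎

**Theorem 4.3** *For every sufficiently small $\delta>0$ there are two distinct positive coefficients in $C^\infty[0,b]$, both with travel time $b-\delta$, whose sets of real and complex eigenvalues coincide.*

PROOF: Let $U:=\hat h_0$, where $h_0\in C_c^\infty(-b/25,b/25)$ is real and even with $\int h_0=-1$. With $\theta:=bk/5$, define
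$$Q:=1+U\cos\theta,\qquad R_1:=1-\tfrac32U^2\cos2\theta-\tfrac12U^3\cos3\theta,\qquad R_2:=QR_1 .$$
The formulas for $\cos2\theta$ and $\cos3\theta$ give
$$R_1=Q\,\big(1-U\cos\theta-2U^2\cos^2\theta+\tfrac32U^2\big).$$
Thus $R_1$ and $R_2$ have the same set of zeros in $\mathbf C$. Both vanish at $k=0$, because $Q(0)=0$. Moreover,
$$R_2=R_1+U\cos\theta-\tfrac34U^3(\cos\theta+\cos3\theta)-\tfrac14U^4(\cos2\theta+\cos4\theta).$$

Each $R_j-1$ is therefore a real linear combination of terms $U^m\cos n\theta$ with $1\le m,n\le4$. For such $m$ and $n$, the function $U^me^{in\theta}$ is the transform of a real function in $C_c^\infty(b/25,24b/25)$. Hence $R_j=1+2\operatorname{Re}\hat r_j$ on $\mathbf R$ for some real $r_j\in C_c^\infty(b/25,24b/25)$.

Put
$$F_j(k):=e^{i\delta k}+2i\sin(\delta k)\,\hat r_j(k).$$
Then $F_j(0)=1$ and $F_j'(0)=i\delta R_j(0)=0$. Also $F_j=e^{i\delta k}(1+\hat h_j)$ with $h_j(s):=r_j(s)-r_j(s+2\delta)$, and $h_j\to0$ in $C^8$ as $\delta\to0$. For small $\delta$, Proposition 4.1 gives coefficients $\rho_j$ with travel time $b-\delta$ and
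$$D_j(k^2)=\frac{\sin\delta k}{k}\,R_j(k).$$
These two functions have the same set of zeros. Their quotient $Q$ is not constant, so $\rho_1\ne\rho_2$. ∎

If jumps are allowed, the same phenomenon occurs already at $a=b/2$, for a coefficient considered in [1, Example 2.5].

**Example 4.4** Let $\rho_1\equiv1/4$. Let $\rho_2=9/100$ on $(0,5b/6)$ and $\rho_2=9/4$ on $(5b/6,b)$. Each layer of $\rho_2$ has travel time $b/4$, so $a_1=a_2=b/2$. Solving the equation layer by layer gives
$$A_1=\cos\frac{kb}2,\qquad A_2=3\cos\frac{kb}2-2,\qquad B_1=B_2=2\sin\frac{kb}2 .$$
Therefore
$$D_1=\frac2k\sin^3\frac{kb}2,\qquad D_2=\frac{16}k\sin^5\frac{kb}4\,\cos\frac{kb}4 .$$
Both coefficients have exactly the eigenvalues $4n^2\pi^2/b^2$, $n=0,1,2,\dots$. The nonzero eigenvalues of $\rho_1$ are triple, while those of $\rho_2$ have multiplicities $1$ and $5$ alternately.

Extending a coefficient by the value $1$ to a larger ball changes neither $D$ nor $b-a$. Such pairs therefore exist for every ratio $a/b\in[1/2,1)$.
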